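\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Logarithmic conservation law densities of the polytropic gas:
sharp bounds and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider all conserved densities of the polytropic gas which are built from algebraic
functions of the Riemann invariants, their powers and their logarithms. Put $\mu=1/(\gamma-1)$.
The degree of such densities in the logarithms is unbounded only when $\mu$ is half an odd
integer. Otherwise its maximum is $2$ for integer $\mu$, $1$ for the other rational $\mu$, and
$0$ for irrational $\mu$. For every $\gamma\neq1$ and every homogeneity degree we find how many
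members of the Jordan chains of the scaling operator are elementary. The list contains
logarithmic series of tetrahedral, octahedral and icosahedral type. For integer $\mu$, which
includes shallow water, and for irrational $\mu$, this list generates all densities of our class
by projective transformations and sums.
\end{abstract}

\section*{Introduction}

The conserved densities of a two-component hydrodynamic system are the solutions of a linear
equation of second order. Those which can be written explicitly are of special value, because the
hodograph method turns them into exact solutions. For the polytropic gas and the nonlinear
elasticity equation, two series come from the recursion operator or from a Lax representation
\cite{ON,BD,NP}. A logarithmic series for the related dispersionless Toda system was given in
\cite{FS}. Pavlov and Popowicz \cite{PP} found a general source of logarithmic densities, the
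Jordan chains of the scaling operator. They computed the first step of a chain for seven values of
$\gamma$ and the second step for $\gamma=2$. They expected further steps to give formulas with
arbitrary powers of the logarithm.

We show that, outside the classical Euler--Darboux cases, elementary formulas stop after at most
two steps, and we find the exact place for every chain (Theorem \ref{chains}). The obstruction is
not a feature of the method: we prove sharp bounds on the power of the logarithm for densities
with no symmetry at all (Theorem \ref{degree}). When $1/(\gamma-1)$ is integer or irrational we
also describe all densities in closed form (Theorem \ref{all}).

Homogeneous densities are Legendre functions, and the chains consist of their derivatives with
respect to the degree. Some of the existence statements in Theorem \ref{chains} are therefore
known in another language. The algebraic Legendre functions are given by Schwarz's list
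\cite{Schwarz}; explicit formulas are in \cite{Maier}. At integer degree and order, first
derivatives containing logarithms and second derivatives containing dilogarithms were computed in
\cite{Sz}. Expansions in multiple polylogarithms, which apply to integer degree and rational order,
were obtained in \cite{KK}. These works produce formulas for particular solutions. The exact
lengths of the elementary chains, the polyhedral logarithmic series, and Theorems \ref{degree} and
\ref{all} are, as far as we know, new.

Section 1 defines the class of densities and describes their singularities. Section 2 classifies
the chains, and Section 3 gives examples. In Section 4 the assumption of homogeneity is removed.

\section{The hydrodynamical systems and densities in closed form}

Let $\gamma\ne1$ be real. The polytropic gas and the nonlinear elasticity equation are
\[
\eta_t=(u\eta)_x,\quad u_t=uu_x+\eta^{\gamma-2}\eta_x
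\qquad\text{and}\qquad
\eta_y=u_x,\quad u_y=\eta^{\gamma-3}\eta_x .
\]
A function $h(u,\eta)$ is a conserved density of both systems when
$h_{uu}=\eta^{3-\gamma}h_{\eta\eta}$ \cite{PP}. Put
\[
\mu=\frac1{\gamma-1},\qquad \varepsilon=\half-\mu,\qquad
v=4\mu^2\eta^{\gamma-1},\qquad r_{1,2}=u\pm\sqrt v .
\]
The equation for the densities takes either of the forms
\begin{equation}\label{epd}
h_{uu}=4vh_{vv}+4(1-\mu)h_v,\qquad
(r_1-r_2)h_{r_1r_2}=\varepsilon\,(h_{r_1}-h_{r_2}).
\end{equation}
The second is the Euler--Poisson--Darboux equation. For every M\"obius map $\phi$ it admits the
projective transformation \cite{Darboux,Miller}
\begin{equation}\label{mob}
h\mapsto[\phi'(r_1)\phi'(r_2)]^{\varepsilon/2}\,h(\phi(r_1),\phi(r_2)).
\end{equation}
We work with complex analytic germs. The real and imaginary parts of a density are densities.

A function has \emph{closed form} if it is a finite sum of terms
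\begin{equation}\label{closed}
g_1^{\kappa_1}\cdots g_k^{\kappa_k}\,\ln \tilde g_1\cdots\ln \tilde g_d ,
\end{equation}
where $g_j,\tilde g_j$ are algebraic functions of $r_1,r_2$ and $\kappa_j\in\C$. Its
\emph{logarithmic degree} is the largest $d$ in the sum, minimized over all representations. For
rational $\gamma$ the algebraic functions of $r_1,r_2$ are those of $u,\eta$. The class includes
arctangents of algebraic functions. The map (\ref{mob}) preserves the class and the degree.

We call a finite-dimensional space of germs \emph{stable} if it is preserved by continuation along
loops in the $(u,v)$ plane. Such loops may interchange $r_1$ and $r_2$. For an invertible operator
$T$, let $\nu(T)$ be the logarithm of its unipotent part.

\begin{lemma}\label{logs}
Every closed-form function lies in a stable space $H$ of closed-form functions. Let $\Gamma$ be
the monodromy group of such a space, and let $\n$ be the span of the operators $\nu(T)$,
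$T\in\Gamma$.
\begin{enumerate}
\item[(i)] $\Gamma$ has a commutative normal subgroup $\Gamma'$ of finite index. The elements of
$\n$ commute with each other and with $\Gamma'$, and $\Gamma$ normalizes $\n$.
\item[(ii)] $\n$ is spanned by the $\nu(T)$ with $T$ a local monodromy around a curve in
$\PP^1\times\PP^1$.
\item[(iii)] All elements of $H$ have logarithmic degree at most $d$ if and only if $\n^{d+1}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a finite Galois extension $K$ of $\C(u,v)$ containing $r_1$ and all the algebraic functions
which occur. The conjugates of these functions generate, modulo constants, a free abelian group.
Let $g_1,\dots,g_m$ be a basis and put $L_j=\ln g_j$. A nonconstant product of the $g_j$ has a zero
or a pole. Hence the vectors $(\mathrm{ord}_D\,g_j)_j$ span $\C^m$, where $D$ runs over the prime
divisors of the normalization of $\PP^1\times\PP^1$ in $K$. So no nontrivial linear combination of
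the $L_j$ lies in $K$. By the Kolchin--Ostrowski theorem \cite{Kolchin}, the $L_j$ are then
algebraically independent over the field generated by $K$ and the powers $g_j^\kappa$. Enlarging
the group changes the $L_j$ by a linear substitution, so the logarithmic degree is the degree in
the $L_j$.

The loops which act trivially on $K$ form a normal subgroup of finite index. They act by
$L_j\mapsto L_j+2\pi ik_j$ and $g_j^\kappa\mapsto e^{2\pi i\kappa k_j}g_j^\kappa$, with $k_j\in\Z$.
This shows that the branches span a finite-dimensional space, and it defines $\Gamma'$. For such a
loop $\nu(T)=2\pi i\sum k_j\,\partial/\partial L_j$, and a small loop around $D$ has
$k_j=\mathrm{ord}_D\,g_j$. Since $\nu(T^k)=k\nu(T)$, the space $\n$ is the span of the operators
$\partial/\partial L_j$ on $H$. All three statements follow.
\end{proof}

\begin{lemma}\label{sing}
A closed-form density can be singular in $\C^2$ only on the diagonal $r_1=r_2$ and on finitely many
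lines $r_i=\mathrm{const}$. If $a\ne b$, the commuting local monodromies $B$ around $r_1=a$ and $C$
around $r_2=b$, taken near $(a,b)$, satisfy $(B-1)(C-1)=0$ on closed-form densities.
\end{lemma}

\begin{proof}
Near a generic point of a curve $\xi=0$, a branch is a finite sum of terms $\xi^\kappa\ln^j\xi$
with holomorphic coefficients. Work modulo holomorphic functions. There $\partial_\xi$ is injective
and lowers the exponent of $\xi$ by one. Tangential derivatives and holomorphic factors do not
lower it. If the curve is neither the diagonal nor a characteristic, (\ref{epd}) expresses
$h_{\xi\xi}$ through terms with at most one derivative in $\xi$. The lowest term of $h$ could not
cancel, so $h$ is holomorphic. Isolated points are removed by Hartogs' theorem.

Near $(a,b)$ expand in powers and logarithms of $r_1-a$ and $r_2-b$. Work modulo the terms which
are holomorphic in at least one of the two variables. Now $\partial_{r_1}\partial_{r_2}$ is
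injective and lowers the total exponent by two, while the other terms of (\ref{epd}) lower it by at
most one. Hence $h$ is a sum of a function fixed by $B$ and a function fixed by $C$.
\end{proof}

Conversely, closed forms are obtained from the following remark.

\medskip\noindent
$(\ast)$ \emph{Let a finite-dimensional space of functions of moderate growth be singular only on
lines $\ell_k=0$ of $\C^2$, and let its monodromy be commutative. Then the functions have closed
form.}
\medskip

\noindent
Indeed, write the local monodromies as $e^{2\pi i\Lambda_k}$ with commuting matrices $\Lambda_k$.
Multiplying a basis by $\prod\ell_k^{-\Lambda_k}$ gives single-valued functions of moderate growth,
and these are rational. We use $(\ast)$ in the coordinates $r_1,r_2$ and in the coordinates
\begin{equation}\label{ab}
\alpha=u+\sqrt{r_1r_2},\qquad \beta=u-\sqrt{r_1r_2}
\end{equation}
(compare \cite{FS,NP}), for which $\alpha+\beta=2u$ and $\alpha\beta=v$.

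\section{Chains of the scaling operator for $\gamma\neq1$}

Let $R=r_1\partial_{r_1}+r_2\partial_{r_2}$ be the scaling operator. Fix $c\in\C$ and put
\[
N=R-c,\qquad s=c+\varepsilon .
\]
Let $V_c$ be the space of densities killed by some power of $N$. Up to normalization, the chains of
\cite{PP} are the sequences in $V_c$ with $Nh^{(n)}=h^{(n-1)}$ and $Nh^{(0)}=0$.

The homogeneous densities are $u^cf(z)$ with $z=v/u^2$. By (\ref{epd}), $f$ solves the Gauss
equation with parameters $(-\frac c2,\frac{1-c}2;1-\mu)$. Its exponents are $0,\mu$ at $z=0$ and
$0,s$ at $z=1$, and they differ by $\half$ at infinity. Choose two solutions $f_1,f_2$ whose Cauchy
data do not depend on $c$. Differentiating $(R-c)(u^cf_i)=0$ in $c$ shows that
\begin{equation}\label{basis}
h_i^{(n)}=\frac1{n!}\,\partial_c^n\,(u^cf_i),\qquad i=1,2,\quad n\ge0,
\end{equation}
are two infinite chains. Since $\dim\ker N=2$, they form a basis of $V_c$.

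Let $E_c\subset V_c$ be the subspace of closed-form densities. It is preserved by $N$, so it is
spanned by at most two chains. Write $\|\cdot\|$ for the distance from a real number to $\Z$.

\begin{theorem}\label{chains}
The lengths of the two chains spanning $E_c$ are given by the first applicable row of the table.
\begin{center}
\begin{tabular}{clc}
 & condition & lengths\\ \hline
1 & $\mu\in\half+\Z$ & $\infty,\infty$\\
2 & $s\in\half+\Z$, $\mu\in\Z$, $|s|>|\mu|$ & $3,1$\\
3 & $s\in\half+\Z$, $\mu\in\Q$ & $2,2$\\
4 & $s\in\half+\Z$, $\mu\notin\Q$ & $1,1$\\
5 & $s\in\Q$ and $(\|s\|,\|\mu\|)$ is, up to order, one of & $2,2$\\
  & $(\frac13,\frac13),\ (\frac13,\frac14),\ (\frac13,\frac15),\ (\frac13,\frac25),\
    (\frac15,\frac25)$ & \\
6 & $c\in\Z$ or $c-2\mu\in\Z$ & $1,0$\\
7 & all other cases & $0,0$
\end{tabular}
\end{center}
No density in $V_c\setminus E_c$ is elementary in the sense of Liouville, that is, with arbitrarily
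nested exponentials, logarithms and algebraic operations.
\end{theorem}

\begin{proof}
The functions (\ref{basis}) have moderate growth and are singular only where $r_1r_2(r_1-r_2)=0$.
Take a base point with $0<r_1<r_2$. Let $\sigma$ be the monodromy around $z=0$, a half-turn
interchanging $r_1$ and $r_2$. Let $B$ be the monodromy around $z=1$, in which $r_1$ encircles $0$.

If a loop acts on the pair $u^cf_i$ by a matrix $M(c)$, it acts on $V_c$ by $M(c+N)$. So $\sigma$
and $B$ are $2\times2$ matrices over $\C[[N]]$. The exponents give their eigenvalues and one trace:
\begin{equation}\label{eig}
\sigma:\ 1,\ q=e^{2\pi i\mu};\qquad B:\ 1,\ p=e^{2\pi i(s+N)};\qquad \mathrm{tr}\,\sigma B=0 .
\end{equation}
Hence $(\sigma B)^2=-pq=e^{2\pi iR}$, and $\sigma,B$ generate the whole monodromy. In the
coordinates $r_1,r_2$ the monodromy is generated by $\sigma^2$, $B$, $\sigma B\sigma$. In the
coordinates $\alpha,\beta$ it is generated by $\sigma$, $B\sigma B^{-1}$, $B^2$. We write $e_{ij}$
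for the matrix units, and we apply Lemma \ref{logs} to the stable spaces $E_c\cap\ker N^n$.

\medskip
\emph{1. The case $\mu\in\half+\Z$} (Euler and Darboux \cite{Darboux}). Here $\sigma^2=1$, and
$\sigma B\sigma=e^{2\pi iR}B^{-1}$ commutes with $B$. By $(\ast)$, $E_c=V_c$.

From now on $q\ne-1$. The Gauss equation is reducible exactly when $c$ or $c-2\mu$ is an integer.

\medskip
\emph{2. The reducible case with $\mu\in\Z$.} Here $s\in\half+\Z$ and $p=-e^{2\pi iN}$. Choose a
basis with $B=\mathrm{diag}(1,p)$ and put $U=\sigma-1$. From (\ref{eig}),
\[
U_{11}=-U_{22}=-\frac{1+p}{1-p},\qquad U_{12}U_{21}=-U_{11}^2 .
\]
So $U_{11}$ has order one in $N$, and the orders of $U_{12}$ and $U_{21}$ add up to two. On $E_c$
the operators $\nu(\sigma)=U$ and $\nu(B)=2\pi iNe_{22}$ commute. Therefore $E_c$ lies in
\[
W=\{(h_1,h_2):\ NU_{21}h_1=0,\ NU_{12}h_2=0\}.
\]
The space $W$ is preserved by $B$ and $U$, and $Ne_{22}$ commutes with $U$ on it. So on $W$ the
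operators $\sigma$, $B^2=\exp(4\pi iNe_{22})$ and $BUB^{-1}=2U_{11}(1-2e_{22})-U$ commute. By
$(\ast)$, $E_c=W$.

The lengths are $2,2$ if $U$ vanishes on $\ker N$, and $3,1$ otherwise. The first case means that
the Gauss equation has no logarithm at $z=0$. For $\mu>0$ the coefficients of $f=\sum a_kz^k$ obey
\[
4(k+1)(k+1-\mu)a_{k+1}=(c-2k)(c-2k-1)a_k .
\]
A solution with $a_0=1$ exists exactly when $0\le c\le2\mu-1$, that is, when $|s|<|\mu|$. The
substitution $h\mapsto v^{-\mu}h$ reverses the sign of $\mu$ and preserves $s$, which settles
$\mu<0$.

\medskip
\emph{3. The reducible case with $2\mu\notin\Z$.} Here $s\notin\Z$. Choose a basis with
$\sigma=\mathrm{diag}(1,q)$ and write $B=1+(p-1)P$, where $P$ is a projector of rank one. Then
(\ref{eig}) gives
\[
P_{12}P_{21}=P_{11}P_{22}=-\frac{(p+q)(1+pq)}{(1-p)^2(1-q)^2}.
\]
Exactly one factor of the numerator vanishes at $N=0$, and its zero is simple. Suppose that
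$P_{12}$ is invertible and $P_{21}$ has order one; the other case is symmetric.

On $\ker N$ the nontrivial local monodromies are conjugate to $\sigma^2$, $B$ or $e^{-2\pi ic}B$.
They are semisimple, but the commutator of $\sigma$ and $B$ is unipotent and nontrivial. By Lemma
\ref{logs}(ii), $\ker N\not\subset E_c$. Now $E_c$ is preserved by $N$, $e_{11}$, $e_{22}$,
$e_{12}$ and $Ne_{21}$. These operators generate all of $\ker N$ from any vector outside the line
$\{Nh_1=0,\ h_2=0\}$. So $E_c$ lies in this line. The line is stable, and by $(\ast)$ it equals
$E_c$.

\medskip
\emph{4. The irreducible case: upper bounds.} A stable space $H\subset E_c$ is preserved by
$2\pi iN=\nu((\sigma B)^2)$. If $N^nH=0\ne N^{n-1}H$, then $N^{n-1}H=\ker N$ by irreducibility, so
$H=\ker N^n$. Suppose $n\ge1$.

By Lemma \ref{logs}(i), the monodromy group of $\ker N$ either permutes two lines or is
projectively tetrahedral, octahedral or icosahedral. An element which interchanges two lines has
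zero trace, and $\mathrm{tr}\,\sigma\ne0$. So in the first case $\mathrm{tr}\,B=0$ and
$s\in\half+\Z$. In the second case we are in row 5, which consists of the non-dihedral entries of
Schwarz's list \cite{Schwarz} having an exponent difference $\half$. In both cases $s\notin\Z$ and
$2\mu\notin\Z$.

Use the basis of step 3. Now both $P_{12}$ and $P_{21}$ are invertible, and $\nu(B)=2\pi iNP$.
Conjugation by $\sigma$ preserves $\n$ and has the distinct eigenvalues $1,q,q^{-1}$. So $\n$
contains $NP_{12}e_{12}$ and $NP_{21}e_{21}$. These commute only if $N^2=0$, which gives $n\le2$.
They also commute with some power $\sigma^k$. If $\mu$ is irrational, then $q^k\neq1$ and $n=1$.

\medskip
\emph{5. The irreducible case: existence.} If $s\in\half+\Z$, then $B^2=1$ and
$B\sigma B^{-1}=e^{2\pi ic}\sigma^{-1}$ on $\ker N$. By $(\ast)$, $\ker N\subset E_c$. This
completes row 4.

In the irreducible cases of rows 3 and 5, the projective monodromy group $G$ is finite and the
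exponents are rational. So the Wronski matrix $\Phi$ of $f_1,f_2$ is algebraic. It satisfies
$\Phi_z=Q\Phi$ with $Q$ rational in $z$ and polynomial in $c$, whence
\begin{equation}\label{var}
d(\Phi^{-1}\Phi_c)=\Phi^{-1}Q_c\,\Phi\,dz .
\end{equation}
Monodromy acts on the right side by conjugation. Its entries $\omega$ are therefore meromorphic
differentials on the Galois covering $\mathcal C$ of the $z$-sphere with group $G$. By
(\ref{basis}), we have $\ker N^2\subset E_c$ once the integrals of the $\omega$ have closed form.

If the ramification orders are $(2,2,k)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$, then $\mathcal C$ has
genus zero and there is nothing more to prove. There remain the orders $(2,5,5)$, where $G=A_5$ and
the genus is four. Here we argue as in the Manin--Drinfeld theorem. Let $\Pi$ be the sum of the
central idempotents of the trivial representation and the two three-dimensional ones. The latter
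are Galois conjugate, so $\Pi\in\Q[G]$. The space of $2\times2$ matrices contains no other
constituents, so $\Pi\omega=\omega$.

By the Chevalley--Weil formula \cite{CW}, a nontrivial irreducible representation $\rho$ occurs in
$H^1(\mathcal C,\C)$ with multiplicity $\dim\rho-\sum_{k=1}^3\dim\rho^{T_k}$, where $T_k$ are the
three local monodromies. In a three-dimensional representation each $T_k$ is a rotation with one
fixed axis, so the multiplicity is zero. The trivial representation is also absent, because
$\mathcal C/G$ is a sphere. Thus $\Pi$ kills $H^1(\mathcal C,\C)$, and an integer multiple of $\Pi$
kills the Jacobian.

The residue divisor of $\omega$ is a complex combination of divisors $\Pi D$ with $D$ integral of
degree zero. Each $\Pi D$ has a principal multiple. Hence
$\omega=\omega_0+\sum\kappa_j\,d\ln g_j$, where the $g_j$ are meromorphic on $\mathcal C$ and
$\omega_0$ has no residues. Apply $\Pi$ once more. The cohomology class of $\Pi\omega_0$ vanishes,
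so this form is exact, and $\int\omega$ has closed form.

\medskip
\emph{6. Elementary functions.} This step is standard differential algebra; compare \cite{DS,PS}.
Let $h\in V_c$ be elementary. For generic $u_0$ we have
$h=(u/u_0)^c\sum_jF_j(z)\ln^j(u/u_0)$, where $F_j$ is the restriction of $N^jh/j!$ to $u=u_0$.
Each $F_j$ is elementary and solves a Fuchsian equation.

Consider the minimal equation of $F_j$ over the field of algebraic functions of $z$. The Galois
conjugates of $F_j$ span its solutions, so its Picard--Vessiot field consists of elementary
functions. Its Galois group is connected and solvable. By the Lie--Kolchin theorem
$F_j=\psi_1\int\psi_2\int\cdots$, where the $\psi_i'/\psi_i$ are algebraic and all the $\psi_i$ and
all the integrals lie in this field.

Liouville's theorem \cite{Ros} says that an element of a differential field with an elementary
integral equals $g_0'+\sum\kappa_ig_i'/g_i$, with all $g_i$ in that field. The constants
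$\kappa_i$ can be taken linearly independent over $\Q$. Applied to $\psi_i'/\psi_i$, and combined
with moderate growth, it shows that $\psi_i$ is a product of powers of algebraic functions. Next
apply it to a closed-form integrand. The integrand lies in a Picard--Vessiot ring of polynomials in
independent logarithms and Laurent polynomials in independent powers. This ring is factorial, and
no prime divides its own derivative. Comparing poles shows that $g_0$ lies in the ring and the
other $g_i$ are units. So an elementary integral of a closed-form function has closed form. Hence
each $F_j$ has closed form, and $h\in E_c$.
\end{proof}

\section{Explicit logarithmic densities}

In the coordinates (\ref{ab}), equation (\ref{epd}) reads
\begin{equation}\label{sep}
\alpha h_{\alpha\alpha}+(1-\mu)h_\alpha=\beta h_{\beta\beta}+(1-\mu)h_\beta .
\end{equation}
The density $\alpha^\mu$ has $s=\half$. Substitute $h=\alpha^\mu(\ln\alpha+\varphi(\tau))$ with
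$\tau=\beta/\alpha$ and put $\theta=\tau\partial_\tau$. We get
$\theta(\theta-\mu)\varphi=\mu\tau/(1-\tau)$, so the next member of the chain is
\begin{equation}\label{first}
h=\alpha^\mu\ln(\alpha-\beta)+\beta^\mu\int^{\beta/\alpha}\frac{\tau^{-\mu}\,d\tau}{1-\tau}.
\end{equation}
This is the chain treated in Section 3 of \cite{PP} for seven values of $\gamma$. For $\mu=m/n$ the
variable $\tau^{1/n}$ makes the integrand rational. By Theorem \ref{chains}, the function
(\ref{first}) is elementary only for rational $\gamma$. The member after it is elementary only for
$\mu\in\half+\Z$.

For shallow water we have $\gamma=2$ and $\mu=1$. Both sides of (\ref{sep}) equal
$\alpha\ln\alpha+\beta\ln\beta$ for
\[
h=\alpha\beta\ln\alpha\ln\beta+\half(\alpha^2\ln\alpha+\beta^2\ln\beta)
-\tfrac34(\alpha^2+\beta^2).
\]
Here $c=2$ and $N^2h=8\eta$. The densities $\eta$ and $u\eta$ belong to row 2, so the second steps
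considered in \cite{PP} are the last elementary ones. The density $u$ belongs to row 3, so its
chain has no elementary second step.

Row 5 gives densities of another kind. Take $\gamma=4$ and introduce $X,Y$ through the tetrahedral
forms
\[
u=X^6-20X^3Y^3-8Y^6,\qquad \eta=\sqrt[3]{144}\;Y(Y^3-X^3).
\]
Then $r_1r_2=X^3(X^3+8Y^3)^3$ and
\[
dr_1\,dr_2=36X^2(X^3+8Y^3)^2\,(X^2dX^2+4Y^2dX\,dY+4XY\,dY^2).
\]
The operator $\mathcal D=4XY\partial_X^2-4Y^2\partial_X\partial_Y+X^2\partial_Y^2$ therefore has
the same characteristics as (\ref{epd}). It also kills $1$, $u$ and $\eta$, so the equation for the
densities is $\mathcal Dh=0$. Thus $X$ and $Y$ are densities, with $c=\frac16$ and $s=\mu=\frac13$.
For $\zeta^3=1$ one finds
\[
\mathcal D(X\ln X)=4Y,\qquad
\mathcal D\big[(X+2\zeta Y)\ln(X+2\zeta Y)\big]=4\zeta^2X-4Y .
\]
This gives the two conserved densities
\begin{align*}
h_1&=3X\ln X+\sum_{\zeta^3=1}(X+2\zeta Y)\ln(X+2\zeta Y),\\
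h_2&=\sum_{\zeta^3=1}\zeta^2(X+2\zeta Y)\ln(X+2\zeta Y),
\end{align*}
with $Nh_1=X$ and $Nh_2=Y$. By Theorem \ref{chains} there is such a pair for every $s$ in row 5,
and it is found from the quadrature (\ref{var}). For example, $\gamma=5$ has octahedral series,
$\gamma=6$ and $\gamma=\frac72$ have icosahedral series, and $\gamma=4$ has all three types.

\section{Densities without homogeneity}

We now impose no symmetry on the density.

\begin{theorem}\label{degree}
If $\mu\in\half+\Z$, there are closed-form densities of arbitrarily large logarithmic degree. In
all other cases the largest logarithmic degree of a closed-form density is
\[
2\ \text{ for }\mu\in\Z,\qquad 1\ \text{ for }\mu\in\Q,\ 2\mu\notin\Z,\qquad
0\ \text{ for }\mu\notin\Q .
\]
\end{theorem}

\begin{theorem}\label{all}
Let $\mu$ be integer or irrational. Then every closed-form density is a finite sum of images, under
transformations (\ref{mob}), of densities from the spaces $E_c$.
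\end{theorem}

Since $2\pi iN=\nu((\sigma B)^2)$, Lemma \ref{logs}(iii) shows that a chain of length $l$ in $E_c$
yields a density of degree at least $l-1$. So the lower bounds in Theorem \ref{degree} follow from
Theorem \ref{chains}. For the rest of this section $\mu\notin\half+\Z$, and $H$ is a stable space
of closed-form densities.

\medskip
\emph{The monodromy group.} By Lemma \ref{sing}, $H$ is singular only on the diagonal and on the
lines $r_i=a_j$, $j=1,\dots,m$. Adding points if necessary, we take $m\ge2$. By (\ref{mob}) we may
send a nonsingular value to infinity. Then every branch is $r_i^{-\varepsilon}$ times a holomorphic
function near a generic point of $r_i=\infty$.

The group $\Gamma$ is the image of the braid group of two points in $\C\setminus\{a_1,\dots,a_m\}$.
We use its standard generators \cite{Lam}: the half-turn $\sigma$ and simple loops $B_j$ of $r_1$
around $a_j$. For $i<j$ the element $\sigma B_i\sigma^{-1}$ is a simple loop of $r_2$ around $a_i$
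which is disjoint from $B_j$. For fixed $j$ put $C_i=\sigma B_i\sigma^{-1}$ if $i<j$, and
$C_i=\sigma^{-1}B_i\sigma$ if $i>j$. Lemma \ref{sing} gives
\begin{equation}\label{cross}
(B_j-1)(C_i-1)=(C_i-1)(B_j-1)=0,\qquad i\ne j .
\end{equation}
In particular, $\Gamma$ is commutative modulo the conjugates of $\sigma$. Moving $r_1$ along a
large circle gives
\begin{equation}\label{inf}
\sigma^2\,\textstyle\prod_jB_j=e^{-2\pi i\varepsilon},
\end{equation}
with the factors in a suitable order. Put $N_j=\nu(B_j)$. By Lemma \ref{logs}(ii), $\n$ is spanned
by the conjugates of $\nu(\sigma)$ and of the $N_j$.

\medskip
\emph{The local structure.} The pair $\sigma,B_j$ generates the monodromy near the point
$(a_j,a_j)$. Expand $h(a_j+\lambda r_1,a_j+\lambda r_2)$ in powers of $\lambda$ and $\ln\lambda$.
The coefficients have closed form, by the Puiseux expansions of the algebraic functions in
(\ref{closed}). Equation (\ref{epd}) is homogeneous, so we obtain
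\begin{equation}\label{exp}
h(a_j+r_1,a_j+r_2)=\sum_ch_c(r_1,r_2),\qquad h_c\in E_c .
\end{equation}
Up to finitely many factors $\lambda^\kappa\ln^k\lambda$ this is a Laurent expansion in $\lambda$.
It therefore converges for small $\lambda$ in every direction off the three singular lines. So the
map $h\mapsto(h_c)$ is injective and carries $\sigma,B_j$ to $\sigma,B$. The proof of Theorem
\ref{chains} now gives the following facts on $H$.
\begin{enumerate}
\item[(a)] $(\sigma-1)(\sigma-q)=0$. A branch fixed by $B_j$ is holomorphic along $r_1=a_j$,
because the exponents there are $0$ and $s$, and $s\notin\Z$ whenever $E_c\ne0$.
\item[(b)] If $\mu$ is irrational, then $N_j=0$.
\item[(c)] If $\mu\notin\Z$, the image of $N_j$ contains no eigenvector of $\sigma$. Indeed,
$\nu(B)\ne0$ on $E_c$ only in the irreducible case, where its image is an eigenline of $B$ in
$\ker N$.
\item[(d)] If $\mu\in\Z$, then $B_j$ has eigenvalues $\pm1$, and $N_j$ vanishes on the generalized
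eigenspace of $+1$. Moreover $N_j^3=N_j^2U=0$, where $U=\sigma-1$. Indeed, on the space $W$ of
step 2 we have $N^3=0$ and $Ne_{22}U=NU_{22}e_{22}$, and $N$ divides $U_{22}$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{degree}]
If $\mu\notin\Z$, then $\sigma$ is semisimple by (a). For irrational $\mu$, (b) then gives $\n=0$.

\medskip
\emph{Let $\mu$ be rational and $2\mu\notin\Z$.} We show that $\n^2=0$. Fix $j$ and let $I$ be the
image of $N_j$. It is preserved by $\n$, because $\n$ is commutative. The elements $T\in\Gamma$
such that
\begin{equation}\label{key}
(TAT^{-1}-A)\,I=0\quad\text{for all }A\in\n
\end{equation}
form a subgroup, since $\Gamma$ normalizes $\n$.

This subgroup contains each $C_i$. Indeed, $N_j$ is a polynomial in $B_j$ divisible by $B_j-1$, so
$C_i$ is the identity on $I$ by (\ref{cross}).

It also contains $\sigma$. Decompose $A=A_0+A_++A_-$ according to the distinct eigenvalues
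$1,q,q^{-1}$ of conjugation by $\sigma$. The parts $A_\pm$ lie in $\n$, so they preserve $I$. Each
of them maps $H$ into an eigenspace of $\sigma$. By (c), $A_\pm I=0$.

By (\ref{inf}), the elements $\sigma$, $C_i$ and a scalar generate $\Gamma$. So (\ref{key}) holds
for all $T$. Let $\n_1$ be the span of all $TAT^{-1}-A$. We have shown that $\n_1N_j=0$ for every
$j$, and by conjugation $\n_1\n=0$. The group $\Gamma$ acts on $\n$ through a finite quotient, so
$\n=\n^\Gamma\oplus\n_1$. Hence $AN_j$ equals the product of the invariant parts of $A$ and $N_j$,
and it commutes with $\sigma$. Its image is a $\sigma$-invariant subspace of $I$, which is zero by
(c). So $\n N_j=0$ for all $j$, and $\n^2=0$.

\medskip
\emph{Let $\mu\in\Z$.} We show that $\n^3=0$. The group $\exp\n$ contains $\sigma=e^U$ and
$B_j^2=e^{2N_j}$. So the quotient of $\Gamma\exp\n$ by $\exp\n$ is a finite commutative group
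generated by involutions. A finite group has no higher cohomology with coefficients in a complex
vector space. Therefore this quotient lifts to a subgroup of $\Gamma\exp\n$. For the same reason
the lift $b_j$ of the class of $B_j$ is conjugate, under $\exp\n$, to the semisimple part
$B_je^{-N_j}$.

On the quotients $\n^kH/\n^{k+1}H$ the group $\exp\n$ acts trivially. Their sum is isomorphic to
$H$ as a representation of the finite group. So (\ref{cross}) and (\ref{inf}) give
$(b_i-1)(b_j-1)=0$ for $i\ne j$, and $\prod b_j=-1$. Hence
\[
H=H_1\oplus\dots\oplus H_m ,
\]
where $b_j=-1$ on $H_j$ and $b_j=1$ on the other summands. By (d), the only nonzero block of $N_j$
is $(j,j)$. Write
\[
U=U_0+\sum_{i<j}U_{[ij]},
\]
where $U_0$ is block diagonal and $U_{[ij]}=U_{[ji]}$ consists of the blocks $(i,j)$ and $(j,i)$.
These are the components of $U$ under conjugation by the $b_k$, so they lie in $\n$. Together with
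the $N_j$ they span $\n$.

Multiply $U_{[ij]}$ by any $N_k$, or by any other $U_{[kl]}$. The products in the two orders lie in
different blocks. They are equal, so both vanish. The equation $U^2=0$ now gives
\[
U_0U_{[ij]}=0,\qquad U_0^2+\sum_{i<j}U_{[ij]}^2=0,
\]
and therefore $U_0^3=U_{[ij]}^3=0$. Also $N_iN_j=0$ for $i\ne j$. The remaining cubic monomials are
$N_jU_0^2=N_jU^2$, $N_j^2U_0=N_j^2U$ and $N_j^3$. They vanish by (a) and (d).

In each case Lemma \ref{logs}(iii) gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
We begin with a remark. Suppose that a stable space of closed-form densities has trivial monodromy
around all the lines $r_i=a$ with $a\ne0,\infty$. By (a) it is holomorphic along these lines. The
expansion (\ref{exp}) at the origin then converges for all $\lambda\neq0$. It has moderate growth
as $\lambda\to0$ and as $\lambda\to\infty$, so it is finite. Thus the space lies in a finite sum of
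the $E_c$. By (\ref{mob}), the theorem holds for every stable space on which at most two of the
$B_j$ are nontrivial.

\medskip
\emph{Let $\mu$ be irrational.} Since $\n=0$, the group $\Gamma'$ is diagonalizable and $H$ is
completely reducible. We may assume that $H$ is irreducible. If $\sigma$ is scalar, then $\Gamma$
is commutative and $\dim H=1$. By (\ref{cross}), at most one $B_j$ is then nontrivial.

Suppose that $\sigma$ is not scalar. Some power $\sigma^k$ lies in $\Gamma'$, and $\sigma$ is a
polynomial in $\sigma^k$ because $q^k\ne1$. So all conjugates of $\sigma$ commute. The group
$\Gamma$ permutes their joint eigenspaces transitively, through a commutative quotient. Hence each
$B_i$ moves either all of these spaces or none, and some $B_j$ moves them. For $h$ in a joint
eigenspace, (\ref{cross}) reads
\[
B_jC_ih-B_jh-C_ih+h=0 .
\]
If $B_i$ moves no eigenspace, this gives $C_ih=h$, so $B_i=1$. If $B_i$ moves them, then $B_jh$ can
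cancel only against $C_ih$, so $C_i=-B_j$. Three moving indices $i<j<k$ would give
\[
\sigma B_i\sigma^{-1}=-B_j=-B_k=\sigma B_j\sigma^{-1},
\]
and so $\sigma B_j\sigma^{-1}=-B_j$. This is impossible, since conjugation by $\sigma$ has only the
eigenvalues $1,q^{\pm1}$. So at most two of the $B_i$ are nontrivial.

\medskip
\emph{Let $\mu\in\Z$.} We may assume that $h\in H_j$. For $i\ne j$ put $W_i=U_{[ij]}H$, and let
$H'=H_j+\sum_iW_i$. These spaces are preserved by $\n$ and by all $b_k$, so they are stable. By
(d), $B_k$ is the identity on any stable subspace or quotient on which $b_k=1$. Since
$W_i\subset H_i\oplus H_j$ and $H'\cap H_i\subset W_i$, we get
\[
B_k=1\ \text{ on }W_i\quad(k\ne i,j),\qquad (B_i-1)H'\subset W_i .
\]

Send $a_j$ to infinity by (\ref{mob}), keeping the same notation. This does not change the action
of $\sigma$ and of the $B_i$ with $i\neq j$, which now generate the monodromy. By the opening
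remark, the expansions (\ref{exp}) at $a_i$ of the elements of $W_i$ involve only a finite set
$S_i$ of degrees $c$. So $B_i$ fixes every component of degree $c\notin S_i$ of every element of
$H'$.

Let $h^{[i]}$ be the sum of the components of $h$ at $a_i$ with $c\in S_i$. Then $B_i$ fixes
$h-h^{[i]}$ and $\sigma(h-h^{[i]})$. For $k\ne i,j$ the loop $B_k$ fixes $h^{[i]}$ and
$\sigma h^{[i]}$, because these functions are not singular at $a_k$. Put $g=h-\sum_ih^{[i]}$. The
span of $g$ and $\sigma g$ is preserved by $\sigma$ and is fixed pointwise by every $B_i$ with
$i\ne j$. By the opening remark, $g$ lies in a finite sum of the $E_c$. Thus $h=g+\sum_ih^{[i]}$ is
the required decomposition.
\end{proof}

\section{Conclusion}

The chains of the scaling operator are infinite for every $\gamma\ne1$. They stay elementary only
when $1/(\gamma-1)$ is half an odd integer, as for $\gamma=3,\frac53,\frac75,-1$. For all other
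$\gamma\ne1$, no construction can produce a closed-form density which is cubic in the logarithms.
Squares occur only for $\gamma=1+1/n$ with integer $n$. For these values and for irrational
$\gamma$, the symmetry method of \cite{PP} is complete once all homogeneity degrees and the
transformations (\ref{mob}) are allowed.

We have not treated $\gamma=1$, where the known series \cite{Nutku} already contain every power of
$\ln\eta$. Two questions remain open. For rational $\mu$ with $2\mu\notin\Z$ we know the chains and
the sharp degree, but not all the closed-form densities. Also, we have excluded nested exponentials
and logarithms only within the chains; Theorems \ref{degree} and \ref{all} concern the class
(\ref{closed}).

\end{document}
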